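# The optimal gradient potential for nonlinear nonlocal parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diening, Kim, Lee and Nowak bounded the gradient of solutions to nonlinear nonlocal parabolic equations of order $2s>1$ by a caloric Riesz potential of the data. We prove a stronger estimate, valid for all $s\in(0,1)$, whose kernel is comparable to $t^{-1/2s}$ times the fractional heat kernel. We show that this kernel is optimal. In particular, the Riesz estimate extends to $s=1/2$ and is false for $s<1/2$. Our local estimate needs only a time-integrable tail, which solves an open problem posed by the same authors.

## 1. Introduction

Let $n\ge2$, $0<s_0\le s<1$ and $\Lambda\ge1$. Let $\mathcal A$ be the set of odd Lipschitz functions $\Phi$ with $\Lambda^{-1}\le\Phi'\le\Lambda$. For $\Phi\in\mathcal A$ we study
$$\partial_tu+\mathcal L_\Phi u=\mu,\qquad \mathcal L_\Phi u(x)=(1-s)\,\mathrm{P.V.}\!\int_{\mathbb R^n}\Phi\Big(\frac{u(x)-u(y)}{|x-y|^s}\Big)\frac{dy}{|x-y|^{n+s}}.\tag{1.1}$$
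Write $z=(x,t)$, $Q_R(z_0)=B_R(x_0)\times(t_0-R^{2s},t_0)$ and $\delta_hu(x,t)=u(x+h,t)-u(x,t)$. Let $L^1_{2s}=L^1((1+|x|)^{-n-2s}dx)$. The excess is
$$E(u;Q_R(z_0))=\inf_{c\in\mathbb R}\int_{t_0-R^{2s}}^{t_0}\Big(\int_{B_R(x_0)}\frac{|u-c|}{R^{n+2s}}dy+(1-s)\int_{B_R(x_0)^c}\frac{|u-c|}{|y-x_0|^{n+2s}}dy\Big)dt.$$

### Known results

Duzaar and Mingione [DM] proved gradient potential estimates for second-order parabolic equations. For (1.1) with $s>1/2$, Diening, Kim, Lee and Nowak [DKLN, Theorem 1.2] proved on the whole space that
$$|\nabla u|\le C\,\mathcal R*|\mu|,\qquad \mathcal R(x,t)=\max\{|x|,|t|^{1/2s}\}^{-n-1}.\tag{1.2}$$
Here the initial datum must be zero or be counted as part of $\mu$.

Their local estimate [DKLN, Theorem 1.10] contains, besides $E/R$ and a truncated Riesz potential, a second potential generated by the tail of $u$. Their gradient continuity criterion in Lorentz spaces therefore assumes $u\in L^{2s/(2s-1),1}_t(L^1_{2s})$. They ask whether their tail assumptions can be weakened [DKLN, Remark 1.15].

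For $\mu=0$, Bögelein, Liao and Stanko [BLS] recently proved that $\nabla u$ is locally bounded and continuous under the minimal condition $u\in L^1_t(L^1_{2s})$. Zero-order potential estimates are in [NNSW]. The recent gradient potential estimates in [LZ, XZ] concern different equations. To our knowledge, the estimates of [DKLN] are the best available for (1.1) with $\mu\neq0$.

### Solutions

A *weak solution* in a cylinder $B\times I$, with $\mu\in L^1(I;L^2(B))$, is a function
$$u\in C(\bar I;L^2(B))\cap L^2(I;W^{s,2}(B))\cap L^1(I;L^1_{2s})$$
that satisfies (1.1) in the usual variational sense.

Let $\mu$ be a signed Radon measure on an open set $D\subset\mathbb R^{n+1}$. We call $u$ a *solution* in $D$ if two conditions hold. First, (1.1) holds in distributions, with absolutely convergent integrals. Second, in every cylinder $Q=B\times I\Subset D$ there are weak solutions $u_i$, with data $\mu_i$, such that
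$$u_i\to u\ \text{ in }L^1(I;L^1_{2s}),\qquad \limsup_i\int_Q\varphi|\mu_i|\le\int_{\bar Q}\varphi\,d|\mu|\quad\text{for }0\le\varphi\in C(\bar Q).\tag{1.3}$$

This includes the SOLA of [DKLN] on bounded domains, and their energy solutions [DKLN, Remark 4.3]. A finite-energy solution of the Cauchy problem with initial datum $u_0\in L^2$, extended by zero to $t<0$, is a solution with datum $\mu+u_0\otimes\delta_{\{t=0\}}$. To see this, approximate the Dirac mass by $i\,1_{(-1/i,0)}$.

### New results

For $t>0$ and $\rho>0$ put
$$P(x,t)=\frac{t}{(t^{1/2s}+|x|)^{n+2s}},\qquad G=\frac{P}{t^{1/2s}},\qquad G_\rho=\frac{P}{\max\{\rho,t^{1/2s}\}}.$$
All three kernels are zero for $t\le0$. For $t>0$,
$$G\asymp\Big(\frac{t^{1/2s}}{t^{1/2s}+|x|}\Big)^{2s-1}\mathcal R.$$
Thus, for $s>1/2$, the kernel $G$ is much smaller than $\mathcal R$ where $|x|\gg t^{1/2s}$.

**Theorem 1.** Let $s\in[s_0,1)$ and let $u$ be a solution in $D$. There is $C=C(n,s_0,\Lambda)$ such that the following hold.

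**(a)** Let $Q_R=Q_R(z_0)\Subset D$, let $\nu$ be the restriction of $|\mu|$ to $\bar Q_R$, and let $0<|h|\le R/C$. For a.e. $(x,t)\in Q_{R/2}$,
$$\frac{|\delta_hu(x,t)|}{|h|}\le C\Big(\frac{E(u;Q_R)}R+G_{|h|}*\nu(x,t)+G_{|h|}*\nu(x+h,t)\Big).$$

**(b)** Let $D_1$ be the largest open subset of $D$ on which $\nabla u\in L^1_{\rm loc}$. Then $D_1=D$ if $s>1/2$, and $D_1\supset D\setminus\operatorname{supp}\mu$ for every $s$. For a.e. $z_0\in D_1$ and every $Q_R(z_0)\Subset D$,
$$|\nabla u(z_0)|\le \frac CR E(u;Q_R(z_0))+C\int_{Q_R(z_0)}G(z_0-\zeta)\,d|\mu|(\zeta).$$

**(c)** If $D=\mathbb R^{n+1}$ and $u=0$ for $t<0$, then
$$|\nabla u|\le C\,G*|\mu|\qquad\text{a.e. in }D_1.$$

For $s\le1/2$, even the fundamental solution of the fractional heat equation has a gradient that is not locally integrable. This is why $D_1$ appears. Part (a) has an integrable right-hand side for every $s$ and every $\mu$.

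For the fractional heat equation, (c) holds with the smaller kernel $P/(t^{1/2s}+|x|)$, by [BJ, Lemma 5]. The next theorem shows that this is a linear phenomenon.

Let $\mathcal T=C_c^\infty(\mathbb R^n\times(-\infty,0))$. For $\mu\in\mathcal T$, let $u[\Phi,\mu]$ be the finite-energy solution on $\mathbb R^{n+1}$ that vanishes for large negative times.

**Theorem 2 (optimality).** Let $s\in(0,1)$ and $\Lambda>1$. There are a smooth $\Phi_*\in\mathcal A$ and $c=c(n,s,\Lambda)>0$ with the following property. Let
$$H(x,t)=t^{-(n+1)/2s}\,\mathsf h(|x|/t^{1/2s})\qquad(t>0),$$
where $\mathsf h\ge0$ is continuous and nonincreasing. If
$$|\nabla u[\Phi_*,\mu](0,0)|\le H*|\mu|(0,0)\quad\text{for all }\mu\in\mathcal T,$$
then $H\ge cG$.

Consequently, for $\Lambda>1$, **the Riesz estimate (1.2) holds throughout $\mathcal A$, in the sense of Theorem 1(c), if and only if $s\ge1/2$.**

**Theorem 3 (minimal tails).** Let $s>1/2$ and let $u$ be a solution in $D$. If
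$$\int_{Q_\rho(z)}G(z-\zeta)\,d|\mu|(\zeta)\to0\quad\text{as }\rho\to0,\ \text{locally uniformly in }z\in D,\tag{1.4}$$
then $\nabla u$ is continuous in $D$. This applies whenever $\mu\in L_{\rm loc}^{\frac{n+2s}{2s-1},1}$. Moreover, for $1<p<\frac{n+2s}{2s-1}$ and $0<q\le\infty$,
$$\mu\in L^{p,q}_{\rm loc}\implies\nabla u\in L^{p^*,q}_{\rm loc},\qquad \frac1{p^*}=\frac1p-\frac{2s-1}{n+2s}.$$

The only tail condition here is the $L^1_t(L^1_{2s})$ integrability needed to write down the equation. This answers the question in [DKLN].

**Method.** As in [CCV, DKLN], we use that $\delta_hu$ solves a linear equation with a measurable kernel. The new ingredient is an iteration in which the step $h$ shrinks together with the scale, and in which the excess is measured on single time slices (Lemma 5). It needs neither nonlinear comparison problems nor prior gradient regularity. The two-point form of Theorem 1(a) is in the spirit of [KM].

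## 2. Linear estimates

In Sections 2–5, implicit constants depend only on $n,s_0,\Lambda$. Put $P_t=P(\cdot,t)$, $\omega_r=P_{r^{2s}}$, and
$$\|g\|_{(r)}=\int|g|\,\omega_r\,dx,\qquad [g]_{(r)}=\inf_{c\in\mathbb R}\|g-c\|_{(r)}.$$
Comparable radii give comparable weights. For $|y|\le r$ and $\rho\le r$,
$$\int\omega_r\asymp1,\qquad\omega_r(\cdot+y)\lesssim\omega_r,\qquad\omega_\rho*\omega_r\lesssim\omega_r,\qquad P_a*P_b\lesssim P_{a+b}.\tag{2.1}$$
For the third bound, use $\|\omega_r\|_\infty=r^{-n}$ when $|x|\le r$. When $|x|>r$, one of the two arguments in the convolution has length at least $|x|/2$. The fourth bound follows from the third.

Let $\mathcal K$ be the class of measurable kernels $K(x,y,t)=K(y,x,t)$ with
$$\Lambda^{-1}(1-s)\le |x-y|^{n+2s}K\le\Lambda(1-s).$$
Put $L_Kw=\mathrm{P.V.}\int(w(x)-w(y))K\,dy$. Fix an even Borel representative of $\Phi'$ with values in $[\Lambda^{-1},\Lambda]$. With $v_\vartheta=v_0+\vartheta(v_1-v_0)$, we have
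$$\mathcal L_\Phi v_1-\mathcal L_\Phi v_0=L_K(v_1-v_0),\qquad K=\frac{1-s}{|x-y|^{n+2s}}\int_0^1\Phi'\Big(\frac{v_\vartheta(x)-v_\vartheta(y)}{|x-y|^s}\Big)d\vartheta\in\mathcal K.\tag{2.2}$$

For $K\in\mathcal K$, let $S(t,\tau)$ be the propagator of $\partial_t+L_K$ on $L^2(\mathbb R^n)$. We use the standard facts that it contracts the $L^1$, $L^2$ and $L^\infty$ norms, and that Duhamel's formula holds for data in $L^1_tL^2_x$.

The regularity theorem we quote is due to Kassmann and Weidner [KW1, Theorems 1.5 and 1.8]. The form with $L^1$ averages follows by the usual interpolation and is recorded in [DKLN, Lemma 3.3].

**Theorem (Kassmann–Weidner).** There is $\alpha=\alpha(n,s_0,\Lambda)\in(0,s_0]$ with the following property. Let $w$ be a weak solution of $\partial_tw+L_Kw=0$ in $Q_R(z_0)$, and suppose that $m(t)=(\omega_R*|w(t)|)(x_0)$ is bounded. Then
$$\sup_{Q_{R/2}}|w|\lesssim R^{-2s}\int_{t_0-R^{2s}}^{t_0}m\,dt,\qquad R^\alpha[w]_{C^\alpha(Q_{R/2})}\lesssim\sup m.\tag{2.3}$$
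The Hölder seminorm refers to the distance $|x|+|t|^{1/2s}$.

Suppose such a $w$ solves the equation in $B_R(x)\times(\tau,t)$ and $w(\tau)=0$ in $B_R(x)$. Extending $w$ by zero to earlier times, we get
$$|w(x,t)|\lesssim R^{-2s}\int_\tau^t(\omega_R*|w(\sigma)|)(x)\,d\sigma\le R^{-n-2s}\int_\tau^t\|w(\sigma)\|_{L^1}d\sigma.\tag{2.4}$$

The next lemma is essentially the known heat kernel bound; compare [KW2, LW]. We include a proof to keep the constants uniform in $s$.

**Lemma 4.** Let $S=S(t,\tau)$, $r=(t-\tau)^{1/2s}$, $g\in L^2$, $c\in\mathbb R$, $|y|\le r$ and $\rho\le r$. Then
$$|Sg-c|\lesssim\omega_r*|g-c|,\tag{2.5}$$
$$|\delta_ySg|\lesssim(|y|/r)^\alpha\,\omega_r*|g-c|,\tag{2.6}$$
$$[Sg]_{(\rho)}\lesssim(\rho/r)^\alpha[g]_{(r)}.\tag{2.7}$$

*Proof.* Fix $x$. By (2.3), the functional $g\mapsto Sg(x)$ is continuous on $L^2$. Write $g=\sum_{i\ge0}g_i$, where $g_0=g1_{B_r(x)}$ and $g_i=g1_{B_{2^ir}(x)\setminus B_{2^{i-1}r}(x)}$.

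The $L^1$ contraction and (2.3) give $|Sg_0(x)|\lesssim r^{-n}\|g_0\|_{L^1}$. For $i\ge1$, (2.4) gives $|Sg_i(x)|\lesssim r^{2s}(2^ir)^{-n-2s}\|g_i\|_{L^1}$. Summing proves (2.5) for $c=0$.

For general $c$, apply this to $g-c1_{B_R(x)}$ and let $R\to\infty$. The first inequality in (2.4) gives $|1-S1_{B_R(x)}(x)|\lesssim(r/R)^{2s}\to0$, so (2.5) follows.

For $|y|<r/2$, (2.6) follows from (2.3) applied to $S(\cdot,\tau)g-c$ in $Q_r(x,t)$, with $m$ bounded by (2.5) and (2.1). For $r/2\le|y|\le r$, use (2.5) directly.

For (2.7), integrate $|Sg-Sg(0)|$ against $\omega_\rho$. On $B_r$ use (2.6) and $\int|x|^\alpha\omega_\rho\lesssim\rho^\alpha$. Outside $B_r$ use $\omega_\rho\lesssim(\rho/r)^{2s}\omega_r$ and $\|Sg-Sg(0)\|_{(r)}\lesssim\|g-c\|_{(r)}$. ∎

## 3. The iteration

Given $\theta,\varepsilon\in(0,1)$, put $r_k=\theta^k$ and $\tau_k=-r_k^{2s}$. Let $v\in C([-1,0];L^2(\mathbb R^n))$. For each $|h|\le\varepsilon$, let $S_h$ be the propagator of some kernel in $\mathcal K$. No relation between these kernels is assumed.

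Define the defects
$$\mathcal D_h(t,\tau)=\delta_hv(t)-S_h(t,\tau)\delta_hv(\tau),$$
$$d_{-1}=\|v(-1)\|_{(1)},\qquad d_k=\frac1{r_k}\sup_{|h|\le\varepsilon r_k}\|\mathcal D_h(\tau_{k+1},\tau_k)\|_{(r_{k+1})}\quad(k\ge0).$$
For $0<|h|\le\varepsilon$, define $J=J(h)$ by $\varepsilon r_{J+1}<|h|\le\varepsilon r_J$, and set
$$F(h)=|h|^{-1}\big(S_h(0,\tau_J)\delta_hv(\tau_J)\big)(0).$$

**Lemma 5.** One can choose $0<\varepsilon\le\theta$, depending only on $n,s_0,\Lambda$, with $1/\theta\in\mathbb N$ and $\theta^{2s_0}\le1/2$, such that for $0\le L\le J=J(h)$,
$$|F(h)|\lesssim\sum_{k=-1}^{J-1}d_k,\qquad |F(h)-F(\theta^{L-J}h)|\lesssim\sum_{k=-1}^{J-1}\min\{1,2^{k-L}\}\,d_k.\tag{3.1}$$

*Proof.* Abbreviate $\|\cdot\|_k=\|\cdot\|_{(r_k)}$ and $[\cdot]_k=[\cdot]_{(r_k)}$. Put
$$Y_k=r_k^{-1}\sup_{|h|\le\varepsilon r_k}[\delta_hv(\tau_k)]_k.$$
The number $(\tau_{k+1}-\tau_k)^{1/2s}$ lies between $\max\{r_{k+1},2^{-1/2s_0}r_k\}$ and $r_k$.

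Let $w=\delta_hv$ with $|h|\le\varepsilon r_k$, and let $|y|\le\varepsilon r_{k+1}$. Lemma 4 and (2.1) give, with $C_0$ independent of $\theta$ and $\varepsilon$,
$$\|w(\tau_{k+1})-c\|_{k+1}\le C_0\|w(\tau_k)-c\|_k+r_kd_k,\tag{3.2}$$
$$[w(\tau_{k+1})]_{k+1}\le C_0\theta^\alpha[w(\tau_k)]_k+r_kd_k,\tag{3.3}$$
$$\|\delta_yw(\tau_{k+1})\|_{k+1}\le C_0r_k(\varepsilon^\alpha Y_k+d_k).\tag{3.4}$$
Different steps are linked by the telescoping identity
$$\delta_hv=\theta\,\delta_{h/\theta}v-\theta\sum_{i=0}^{1/\theta-1}\delta_{ih}\delta_hv.\tag{3.5}$$

*Decay of the excess.* Let $k\ge1$ and $|h|\le\varepsilon r_{k+1}$. By (3.5), and (3.4) at level $k-1$,
$$[\delta_hv(\tau_k)]_k\le\theta r_kY_k+C_0r_{k-1}(\varepsilon^\alpha Y_{k-1}+d_{k-1}).$$
Insert this in (3.3) and divide by $r_{k+1}$:
$$Y_{k+1}\le C_0\theta^\alpha Y_k+C_0^2\theta^{-2}(\varepsilon^\alpha Y_{k-1}+d_{k-1})+\theta^{-1}d_k.$$
First fix $\theta$ with $C_0\theta^\alpha\le1/4$. Then fix $\varepsilon$ with $C_0^2\theta^{-2}\varepsilon^\alpha\le1/8$. The numbers $X_k=Y_k+Y_{k-1}/4$ now satisfy
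$$X_{k+1}\le \tfrac12X_k+C(d_k+d_{k-1}).$$
Also $Y_0\lesssim d_{-1}$, and $Y_1\lesssim d_{-1}+d_0$ by (3.3). Hence
$$Y_k\lesssim\sum_{i=-1}^{k-1}2^{i-k}d_i.\tag{3.6}$$

*Control of the slopes.* Fix $h$. For $0\le k\le J$ put $h_k=\theta^{k-J}h$ and $q_k=\delta_{h_k}v/|h_k|$. Then $J(h_k)=k$ and $|h_k|\asymp r_k$.

Let $A_k$ minimize $c\mapsto\|q_k(\tau_k)-c\|_k$. This minimum is $\lesssim Y_k$, so (2.5) gives $|F(h_k)-A_k|\lesssim Y_k$. Clearly $|A_0|\lesssim d_{-1}$.

By (3.5) and (2.1),
$$\|q_{k+1}(\tau_k)-q_k(\tau_k)\|_k\lesssim[q_{k+1}(\tau_k)]_k\lesssim Y_k.$$
Then (3.2) gives $\|q_{k+1}(\tau_{k+1})-A_k\|_{k+1}\lesssim Y_k+d_k$. By the minimality of $A_{k+1}$,
$$|A_{k+1}-A_k|\lesssim Y_k+d_k.$$
Sum over $0\le k<J$, or over $L\le k<J$, and use (3.6). ∎

## 4. Proof of Theorem 1

Let $u$ be a weak solution in $\mathcal Q_\ell=B_\ell\times(-\ell,0)$, with $\ell\ge8$. Put
$$\nu=|\mu|1_{\mathcal Q_\ell},\qquad N(t)=\int_{B_\ell}|u|\,dy+(1-s)\int_{B_\ell^c}\frac{|u|\,dy}{|y|^{n+2s}},\qquad M=\int_{-\ell}^0N\,dt,$$
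$$\chi_\rho(t)=\min\{1,\rho t^{-1/2s}\},\qquad V_\rho^\gamma=(\chi_\rho^\gamma P)*\nu.$$
Note that $V_\rho^1=\rho\,G_\rho*\nu$. The number $\ell$ will depend only on $n,s_0,\Lambda$.

For $0<a\le\ell$, $0<\rho\le1$ and $|x|\le2\ell$, we have the elementary bounds
$$a\lesssim P(x,a),\qquad\rho\lesssim\chi_\rho(a),\qquad\min\{a,\rho^{2s}\}=a\,\chi_\rho(a)^{2s},\tag{4.1}$$
$$\chi_\rho(a')\lesssim\chi_\rho(a)\quad\text{if }a'>0\text{ and }a'\ge a-\rho^{2s}.\tag{4.2}$$

For $\gamma\in[0,1]$, consider the following assertion.

> $(\mathrm H_\gamma)$ There is $\ell$ such that every weak solution in $\mathcal Q_\ell$ satisfies
> $$|u(x,t)|\lesssim M+P*\nu(x,t),\qquad|\delta_hu(x,t)|\lesssim|h|^\gamma M+V^\gamma_{|h|}(x,t)+V^\gamma_{|h|}(x+h,t)$$
> for all $0<|h|\le1$, all $t\in[-1,0]$ and a.e. $x\in B_1$.

By translating and enlarging $\ell$, either bound extends to $B_8\times[-2,0]$. We prove $(\mathrm H_0)$. We then show that $(\mathrm H_\gamma)$ implies $(\mathrm H_{\gamma'})$, where $\gamma'=\min\{1,\gamma+s_0\}$. This gives $(\mathrm H_1)$ after $\lceil1/s_0\rceil$ steps.

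### Step 1. Localization

We cut off as in [KW1] and [DKLN, Lemma 3.2]. Fix a smooth $\psi$ with $1_{B_5}\le\psi\le1_{B_6}$, and put $v=\psi u$. In $B_4$ we have $\partial_tv+\mathcal L_\Phi v=\mu+f(x,t,v)$, where
$$f(x,t,\xi)=(1-s)\int_{B_5^c}\Big[\Phi\Big(\frac{\xi-v(y,t)}{|x-y|^s}\Big)-\Phi\Big(\frac{\xi-u(y,t)}{|x-y|^s}\Big)\Big]\frac{dy}{|x-y|^{n+s}}.$$
The gradient of $x\mapsto\Phi(\beta|x|^{-s})|x|^{-n-s}$ is $O(|\beta||x|^{-n-2s-1})$. So, for $x,x'\in B_4$,
$$|f(x,t,\xi)|\lesssim N(t),\qquad|f(x',t,\xi')-f(x,t,\xi)|\lesssim|\xi'-\xi|+|x'-x|\big(|\xi|+N(t)\big).\tag{4.3}$$

### Step 2. Proof of $(\mathrm H_0)$

Let $g\in L^1_tL^2_x$ vanish outside $B_4$. Let $-2\le\tau<t\le0$ and $W(t)=\int_\tau^tS(t,\sigma)g(\sigma)\,d\sigma$. The $L^1$ contraction gives
$$\int_\tau^t\|W(\sigma)\|_{L^1}d\sigma\le\int_\tau^t(t-\sigma)\|g(\sigma)\|_{L^1}d\sigma.$$
By (2.5) and (4.1), for a.e. $x\in B_2$,
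$$|W(x,t)|+\int_\tau^t\|W(\sigma)\|_{L^1}d\sigma\lesssim\int_\tau^t(P_{t-\sigma}*|g(\sigma)|)(x)\,d\sigma.\tag{4.4}$$

By (2.2), $\mathcal L_\Phi v=L_Kv$ for some $K\in\mathcal K$. Take this kernel, $\tau=-2$ and $g=(\mu+f(\cdot,v))1_{B_4}$. Then $v-W$ solves the homogeneous linear equation in $B_4\times(-2,0)$. Apply (2.3) to it in $Q_1(x,t)$, and use (4.4) and (4.3). This gives $|u|\lesssim M+P*\nu$ on $B_1\times[-1,0]$, and $(\mathrm H_0)$ follows.

### Step 3. The defect

Assume $(\mathrm H_\gamma)$ on $B_8\times[-2,0]$, and put $\kappa=\gamma+2s$. Let $|h|\le\rho\le1$. By the product rule and (4.1), at every time in $[-2,0]$,
$$|\delta_hv|+|h||v|\lesssim b:=\rho^\gamma M1_{B_7}+V_\rho^\gamma+V_\rho^\gamma(\cdot+h,\cdot).\tag{4.5}$$
By (2.2) and (4.3), there is $K_h\in\mathcal K$ such that $(\partial_t+L_{K_h})\delta_hv=g_h$ in $B_3$, with
$$|g_h|\lesssim\nu+\nu(\cdot+h,\cdot)+b+\rho N.$$
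Set $g_h=0$ outside $B_3$. Let $S_h$ be the propagator of $K_h$, and define $\mathcal D_h$ as in Section 3.

We claim that, if $-2\le\tau<t\le0$ and $t-\tau\le\rho^{2s}$, then for a.e. $x\in B_2$,
$$|\mathcal D_h(t,\tau)(x)|\lesssim\rho^\kappa M+\rho\int_\tau^tN+V_\rho^\kappa(x,t)+V_\rho^\kappa(x+h,t).\tag{4.6}$$

Write $\mathcal D_h(\cdot,\tau)=W+Z$, where $W$ is the Duhamel integral of $g_h$ from time $\tau$. Then $Z$ solves the homogeneous equation in $B_3$, and $Z(\tau)=0$. Moreover,
$$\|Z(\sigma)\|_{L^1}\lesssim\|b(\sigma)\|_{L^1}+\|b(\tau)\|_{L^1}+\|W(\sigma)\|_{L^1}.$$
By (2.4) with $R=1$, and (4.4),
$$|\mathcal D_h(t,\tau)(x)|\lesssim\int_\tau^t\Big[(P_{t-\sigma}*|g_h(\sigma)|)(x)+\|b(\sigma)\|_{L^1}+\|b(\tau)\|_{L^1}\Big]d\sigma.$$

The terms containing $M$ and $N$ are bounded as in (4.6). So are the terms $\nu$ and $\nu(\cdot+h,\cdot)$ in $g_h$, because $\chi_\rho(t-\sigma)=1$ for $\tau<\sigma<t$.

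For the potentials in $b$, Fubini's theorem reduces us to the case where $\nu$ is a unit mass at a point $(y,t-a)\in\mathcal Q_\ell$ with $a>0$. Its contribution to the integrand vanishes outside a time interval of length $\min\{a,\rho^{2s}\}=a\chi_\rho(a)^{2s}$. On that interval, (2.1) and (4.2) bound it by
$$C\chi_\rho(a)^\gamma\big[P(x-y,a)+P(x+h-y,a)+1\big].$$
Since $a\lesssim\min\{1,P(x-y,a)\}$, its time integral is at most
$$C\chi_\rho(a)^\kappa\big[P(x-y,a)+P(x+h-y,a)\big].$$
This proves (4.6).

### Step 4. From $\gamma$ to $\gamma'$

Fix $z_0\in B_1\times[-1,0]$. We apply Lemma 5 with the origin moved to $z_0$, so that now $\tau_k=t_0-r_k^{2s}$. Writing $a=t_0-\sigma$, put
$$U_k=\int_{\{a>r_{k+1}^{2s}\}}\chi_{r_k}(a)^\kappa P(x_0-y,a)\,d\nu(y,\sigma).$$
We claim that
$$d_{-1}\lesssim M+P*\nu(z_0),\qquad d_k\lesssim r_k^{\kappa-1}M+\int_{\tau_k}^{\tau_{k+1}}N+\frac{U_k}{r_k}\quad(k\ge0).\tag{4.7}$$
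The first bound follows from $(\mathrm H_0)$ and (2.1).

For the second, we integrate $|\mathcal D_h(\tau_{k+1},\tau_k)|$ against $\omega_{r_{k+1}}(\cdot-x_0)$, where $|h|\le\varepsilon r_k\le r_{k+1}$. On $B_2$, use (4.6) with $\rho=r_k$. By (2.1) and (4.2), each of the two potentials contributes $\lesssim U_k$.

Outside $B_2$, the weight is at most $r_{k+1}^{2s}$. By (4.5) and (4.2),
$$\|\mathcal D_h(\tau_{k+1},\tau_k)\|_{L^1}\lesssim r_k^\gamma M+\int_{\{a>r_{k+1}^{2s}\}}\chi_{r_k}(a)^\gamma d\nu.$$
In this integral, (4.1) gives
$$r_{k+1}^{2s}\le\min\{a,r_k^{2s}\}\lesssim\chi_{r_k}(a)^{2s}P(x_0-y,a).$$
This proves (4.7).

Now let $0<|h|\le\varepsilon$, $J=J(h)$ and $\varrho=a^{1/2s}$. Since $\gamma'\le1$ and $\kappa-\gamma'\ge s_0$,
$$\sum_{\substack{0\le k<J\\ r_{k+1}<\varrho}}\frac{|h|}{r_k}\chi_{r_k}(a)^\kappa\le\Big(\frac{|h|}\varrho\Big)^{\gamma'}\sum_{\substack{0\le k<J\\ r_{k+1}<\varrho}}\Big(\frac{r_k}\varrho\Big)^{\kappa-\gamma'}\lesssim\chi_{|h|}(a)^{\gamma'}.$$
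In the last step we used that the sum is empty unless $|h|<\varrho$. Similarly, $|h|\sum_{k<J}r_k^{\kappa-1}\lesssim|h|^{\gamma'}$. By (4.1), also $|h|P*\nu\lesssim V^{\gamma'}_{|h|}$. Therefore (3.1) and (4.7) give
$$|h||F(h)|\lesssim|h|^{\gamma'}M+V_{|h|}^{\gamma'}(z_0).$$

For a.e. $x_0$ we have
$$\delta_hu(z_0)=|h|F(h)+\mathcal D_h(t_0,\tau_J)(x_0).\tag{4.8}$$
Bound the last term by (4.6) with $\rho=r_J\asymp|h|$, and use $V^\kappa_{r_J}\lesssim V^{\gamma'}_{|h|}$. This proves $(\mathrm H_{\gamma'})$ for $|h|\le\varepsilon$. For $\varepsilon<|h|\le1$, it follows from $(\mathrm H_0)$ and (4.1).

### Step 5. Conclusion

The map $u\mapsto\lambda^{-s}\big(u(x_1+\lambda x,t_1+\lambda^{2s}t)-c\big)$ preserves the form of (1.1). Take $\lambda=R/C$ so small that the rescaled copies of $\mathcal Q_\ell$ with vertex $z_1\in\bar Q_{R/2}$ lie in $Q_R$. Then $(\mathrm H_1)$ gives (a) for weak solutions in $Q_R$.

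For a general solution, multiply the inequality for $u_i$ by $0\le\varphi\in C_c(Q_{R/2})$ and integrate. Since $G_{|h|}\in L^1_{\rm loc}(\mathbb R^{n+1})$, each potential term becomes the integral of a fixed nonnegative continuous function against $|\mu_i|$. So (1.3) lets us pass to the limit. This proves (a).

Suppose $s>1/2$ or $\nu=0$. Then $G*\nu\in L^1_{\rm loc}$, because $\int G(x,t)\,dx\asymp t^{-1/2s}$. Since $G_{|h|}\le G$, the difference quotients in (a) are equi-integrable, and so $\nabla u\in L^1(Q_{R/2})$. This proves the claims about $D_1$.

Now let $s$ be arbitrary and fix a coordinate direction. Along a suitable sequence $h\to0$ in that direction, the difference quotients converge a.e. in $D_1$. Along a subsequence, so do the translates of the bounded function $\arctan(G*\nu)$. Hence
$$|\nabla u|\lesssim R^{-1}E(u;Q_R)+G*\nu\quad\text{a.e. in }D_1\cap Q_{R/2}.\tag{4.9}$$

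Apply (4.9) to all $Q_{R'}(z')\Subset D$ with rational $R'$ and $z'$, and discard the countably many null sets. Given a remaining point $z_0\in D_1$ and $Q_R(z_0)\Subset D$, fix a rational $R'\in[R/2,3R/4]$. Let $z'\to z_0$ with $t'>t_0$. Eventually $z_0\in Q_{R'/2}(z')$ and $\bar Q_{R'}(z')\cap\{t<t_0\}\subset Q_R(z_0)$. Also $\limsup E(u;Q_{R'}(z'))\lesssim E(u;Q_R(z_0))$. This proves (b).

In the setting of (c),
$$E(u;Q_R(z_0))\lesssim\int_0^{t_0}\!\!\int\frac{|u|\,dy\,dt}{(R+|y-x_0|)^{n+2s}}\to0\quad\text{as }R\to\infty.$$
So (c) follows from (b). ∎

## 5. Proof of Theorem 3

Let $u$ first be a weak solution in $\mathcal Q_\ell$. We use Steps 3 and 4 with $\gamma=1$ and $\kappa=1+2s$. Put $\Gamma_\rho=(\chi_\rho^{2s}G)*\nu$. By the definitions and a geometric summation,
$$\frac{V^\kappa_{r_k}}{r_k}\le\Gamma_{r_j}\quad(k\ge j),\qquad \sum_{k\ge j}\frac{U_k}{r_k}\lesssim\Gamma_{r_j}(z_0).$$
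In particular, (4.7) gives $\sum_{k\ge-1}d_k\lesssim M+G*\nu(z_0)$.

Fix a unit vector $e$. Put $h_j=\varepsilon r_je$ and $q_j=\delta_{h_j}u/|h_j|$. Apply the second bound in (3.1) with $L=2j\le J$, and split the sum at $k=j$. Using (4.6)–(4.8) and $r_j^{2s}\le2^{-j}$, we get, a.e. in $\mathcal Q_1$,
$$|q_J-q_{2j}|(x,t)\lesssim2^{-j}\big(M+G*\nu(x,t)\big)+\int_{t-r_j^{2s}}^tN+\sum_{y\in\{0,h_{2j},h_J\}}\Gamma_{r_j}(x+y,t).\tag{5.1}$$
Since $s>1/2$, all kernels here are locally integrable. As in Step 5, (5.1) extends to solutions in any $D\Supset\mathcal Q_\ell$. By scaling, it suffices to prove continuity in $\mathcal Q_1$ in this situation.

Assume (1.4). On the set $\{|x|+t^{1/2s}\ge\eta\}$, the kernel $G$ is bounded and $\chi_\rho^{2s}G\le\rho^{2s-1}\eta^{-n-2s}$. Hence $G*\nu$ is bounded on $\mathcal Q_2$, and $\Gamma_\rho\to0$ uniformly there as $\rho\to0$. Since $N\in L^1$, (5.1) shows that $q_j\to\partial_eu$ in $L^\infty(\mathcal Q_1)$.

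By (4.9), $\nabla u$ is locally bounded in $D$. So each $q_j$ is Lipschitz in $x$, uniformly in $t$. Thus, outside a null set of times, the functions $\partial_eu(\cdot,t)$ are uniformly bounded and equicontinuous on $B_1$.

The measure $\nu$ charges no slice $B_1\times\{\sigma\}$ with $-1<\sigma<0$. Otherwise $\int_{B_2}G*\nu(x,t)\,dx$ would blow up like $(t-\sigma)^{-1/2s}$ as $t\downarrow\sigma$.

Let $\varphi\in C_c^\infty(B_1)$. By the equation, the derivative of $t\mapsto\int u\,\partial_e\varphi\,dx$ is an integrable function plus a measure without atoms. So $\partial_eu$ is continuous in time as a distribution in $x$. The Arzelà–Ascoli theorem now gives joint continuity.

Finally, $G\le\mathcal R\in L^{\frac{n+2s}{n+1},\infty}(\mathbb R^{n+1})$. Hölder's inequality in Lorentz spaces and absolute continuity of the norm give (1.4) for $\mu\in L_{\rm loc}^{\frac{n+2s}{2s-1},1}$. The last assertion follows from (4.9), the weak Young inequality and real interpolation. ∎

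## 6. Proof of Theorem 2

The idea is to perturb a nearly extremal solution at a much smaller scale, where it looks affine. The nonlinearity can be chosen independently at that scale. The assumed estimate therefore passes to the linearized equations, whose kernels may vary abruptly.

Put $A(\Phi,\mu)=\nabla u[\Phi,\mu](0,0)$ and $\|\mu\|_H=H*|\mu|(0,0)$.

### Step 1. Compactness

Let $u=u[\Phi,\mu]$. By (2.2), $\delta_hu/|h|$ is the Duhamel integral of $\delta_h\mu/|h|$ for some kernel in $\mathcal K$. The $L^\infty$ contraction shows that $\nabla u$ is bounded. By (2.3), it is Hölder continuous near $t=0$. These bounds depend on $\mu$ but are uniform in $\Phi\in\mathcal A$.

Let $\Phi_j\to\Phi$ pointwise in $\mathcal A$, and let $u_j=u[\Phi_j,\mu]$. Test the difference of the equations with $u_j-u$ and use monotonicity:
$$\|(u_j-u)(0)\|_{L^2}^2\le C\int_{-\infty}^0\iint\Big|(\Phi_j-\Phi)\Big(\frac{u(x,t)-u(y,t)}{|x-y|^s}\Big)\Big|^2\frac{dx\,dy\,dt}{|x-y|^n}.$$
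The right side tends to zero by dominated convergence. With the uniform Hölder bound, this gives
$$A(\Phi_j,\mu)\to A(\Phi,\mu).\tag{6.1}$$

### Step 2. A universal nonlinearity

Choose a sequence $(\Theta_j)\subset\mathcal A$ that has every element of $\mathcal A$ as a locally uniform limit point. Choose $\lambda_j\to\infty$ so that the intervals $[\lambda_j/j,j\lambda_j]$ are disjoint.

Define $\Phi_*\in\mathcal A$ by $\Phi_*'(\xi)=\Theta_j'(\xi/\lambda_j)$ when $|\xi|$ lies in the $j$-th interval, and by $\Phi_*'=1$ elsewhere. Then
$$|\lambda_j^{-1}\Phi_*(\lambda_j\xi)-\Theta_j(\xi)|\le\Lambda/j\quad\text{for }|\xi|\le j.$$
So every element of $\mathcal A$ is a limit point of the rescalings $\lambda_j^{-1}\Phi_*(\lambda_j\cdot)$. Convolution with an even mollifier keeps $\Phi_*$ in $\mathcal A$ and changes it by a bounded function. We may therefore take $\Phi_*$ smooth.

We have the identity
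$$u[\lambda^{-1}\Phi(\lambda\cdot),\mu]=\lambda^{-1}u[\Phi,\lambda\mu].\tag{6.2}$$
By (6.1) and (6.2), the hypothesis of Theorem 2 implies
$$|A(\Phi,\mu)|\le C_*\|\mu\|_H\quad\text{for all }\Phi\in\mathcal A,\ \mu\in\mathcal T\tag{6.3}$$
with $C_*=1$. From now on, let $C_*\le1$ be the *least* constant in (6.3). It is positive, since $A\not\equiv0$.

### Step 3. Linearization

Fix a unit vector $e$ and $\Psi\in\mathcal A\cap C^1$. Put
$$K(h)=(1-s)\,\Psi'\big(e\cdot h/|h|^s\big)\,|h|^{-n-2s}.$$
Let $p_K$ be the heat kernel associated with $K(x-y)$. It is smooth for $t>0$, because the symbol is comparable to $|\xi|^{2s}$. We claim that
$$|\partial_ep_K|\le H.\tag{6.4}$$

Fix $g\in\mathcal T$, supported in $\{-T<t<-1/T\}$ for some $T>1$, and put $w=p_K*g$. Let $\eta\in(0,1)$. By the minimality of $C_*$, rotation invariance and (6.2), there are $\Phi$ and $\mu$ with
$$A(\Phi,\mu)=e,\qquad C_*\|\mu\|_H\le1+\eta^2.$$

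For large $\lambda$ put $\mu_\lambda(x,t)=\lambda^{1-2s}\mu(x/\lambda,t/\lambda^{2s})$. By homogeneity, $\|\mu_\lambda\|_H=\|\mu\|_H$. Define $\Psi_\lambda\in\mathcal A$ by
$$\Psi_\lambda'(\xi)=\begin{cases}\Psi'(\xi),&|\xi|\le\lambda^{(1-s)/2},\\ \Phi'(\xi/\lambda^{1-s}),&\text{otherwise}.\end{cases}$$
Then $\Phi_\lambda:=\lambda^{s-1}\Psi_\lambda(\lambda^{1-s}\cdot)\to\Phi$ as $\lambda\to\infty$, and
$$U(x,t):=u[\Psi_\lambda,\mu_\lambda](x,t)=\lambda\,u[\Phi_\lambda,\mu](x/\lambda,t/\lambda^{2s}).$$
By Step 1, $\nabla U$ is bounded uniformly in $\lambda$ and tends to $e$ locally uniformly. Fix $\lambda=\lambda(\eta)\ge1/\eta$ so large that $\mu_\lambda=0$ for $t\ge-T$ and
$$|\nabla U-e|\le\eta^2\ \text{ on }B_{1/\eta}\times[-T,0],\qquad\|\partial_eU(-T)-1\|_{(1)}\le\eta^2.\tag{6.5}$$

Put $\tilde U=u[\Psi_\lambda,\mu_\lambda+\eta g]$ and $w_\eta=(\tilde U-U)/\eta$. By (6.3) and (6.5),
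$$1-\eta^2+\eta\,\partial_ew_\eta(0,0)\le\partial_e\tilde U(0,0)\le1+\eta^2+\eta\|g\|_H.$$
Therefore
$$\partial_ew_\eta(0,0)\le\|g\|_H+2\eta.\tag{6.6}$$

We now let $\eta\to0$ along a sequence. By (2.2), $w_\eta$ solves $\partial_tw_\eta+L_{K_\eta}w_\eta=g$ with $w_\eta(-T)=0$, for some $K_\eta\in\mathcal K$. In particular, $w_\eta$ is uniformly bounded. The formula in (2.2), together with (6.5) and the continuity of $\Psi'$, then shows that $K_\eta\to K$ a.e. on $\mathbb R^{2n}\times(-T,0)$. The energy estimate and dominated convergence give
$$\|(w_\eta-w)(0)\|_{L^2}^2\le C\int_{-T}^0\iint\frac{|K_\eta-K|^2}{K}|w(x,t)-w(y,t)|^2\,dx\,dy\,dt\to0.\tag{6.7}$$

To pass to the limit in the derivative, let $q=\delta_h\tilde U/|h|$, where $h=|h|e$ and $|h|\le1$. On $(-T,0)$, this function solves a linear equation with a kernel in $\mathcal K$ and right side $\eta\,\delta_hg/|h|$. By (6.5), $\|q(-T)-1\|_{(1)}\le C\eta^2$. Duhamel's formula and (2.6) yield
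$$|q(y,0)-q(0,0)|\le C_g\,\eta\,|y|^\alpha\quad\text{for }|y|\le T^{-1/2s},$$
with $C_g$ independent of $h$ and $\eta$. The same bound holds with $U$ in place of $\tilde U$. Subtracting and letting $h\to0$, we get
$$|\partial_ew_\eta(y,0)-\partial_ew_\eta(0,0)|\le2C_g|y|^\alpha.$$

Together with (6.7), this implies $\partial_ew_\eta(0,0)\to\partial_ew(0,0)$. So (6.6) gives $(\partial_ep_K*g)(0,0)\le\|g\|_H$ for all $g\in\mathcal T$. Letting $\pm g$ concentrate at a point proves (6.4).

### Step 4. Choice of $\Psi$

For large $R$, let $\beta_R:\mathbb R\to[0,1]$ be even and continuous, with $\beta_R(\xi)=0$ for $|\xi|\le R^{1-s}$ and $\beta_R(\xi)=1$ for $|\xi|\ge R^{1-s}+R^{-1}$. Take $\Psi'=1+(\Lambda-1)\beta_R$. Then $K=(1-s)|h|^{-n-2s}+j$, where
$$j(h)=c_1\,\beta_R(e\cdot h/|h|^s)\,|h|^{-n-2s},\qquad c_1=(1-s)(\Lambda-1)>0.$$
The function $j$ vanishes on $B_R$. So $\|j\|_\infty\le c_1R^{-n-2s}$ and $m:=\int j\le CR^{-2s}$.

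At $h=Re+y$, with $y$ fixed,
$$e\cdot h/|h|^s=R^{1-s}+(1-s)R^{-s}\,e\cdot y+O(R^{-1-s}).$$
Hence $R^{n+2s}j(Re+y)\to c_11_{\{e\cdot y>0\}}$ as $R\to\infty$, boundedly and for a.e. $y$.

Let $p$ be the heat kernel at time $1$ for the kernel $(1-s)|h|^{-n-2s}$. It is a positive isotropic stable density, and $|\nabla p(x)|\le C(1+|x|)^{-n-2s-1}$ by [BJ, Lemma 5]. We have
$$p_K(\cdot,1)=\exp(-m)\sum_{k\ge0}\frac{p*j^{*k}}{k!},\qquad\|\partial_ep*j^{*k}\|_\infty\le\|\nabla p\|_{L^1}\|j\|_\infty m^{k-1}\quad(k\ge1).$$
In $\partial_ep_K(Re,1)$, the term $k=0$ is $O(R^{-n-2s-1})$. The terms $k\ge2$ sum to $O(R^{-n-4s})$. By dominated convergence in the term $k=1$,
$$R^{n+2s}\partial_ep_K(Re,1)\to c_1\int_{\{e\cdot y<0\}}\partial_ep\,dy=c_1\int_{e^\perp}p\,d\mathcal H^{n-1}>0.$$

By (6.4), $\mathsf h(R)\ge cR^{-n-2s}$ for all $R\ge R_0(n,s,\Lambda)$. Since $\mathsf h$ is nonincreasing, $\mathsf h(R)\ge c(1+R)^{-n-2s}$ for all $R\ge0$, after decreasing $c$. This is the inequality $H\ge cG$. ∎

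The Riesz kernel has profile $\max\{1,R\}^{-n-1}$. No multiple of it satisfies this lower bound when $s<1/2$. When $s\ge1/2$ we have $G\le\mathcal R$, so (1.2) follows from Theorem 1(c).

## References

- **[BJ]** K. Bogdan, T. Jakubowski, *Estimates of heat kernel of fractional Laplacian perturbed by gradient operators*, Comm. Math. Phys. 271 (2007).
- **[BLS]** V. Bögelein, N. Liao, C. Stanko, *$C^1$-estimates in nonlocal parabolic problems*, arXiv:2611.03122.
- **[CCV]** L. Caffarelli, C. H. Chan, A. Vasseur, *Regularity theory for parabolic nonlinear integral operators*, J. Amer. Math. Soc. 24 (2011).
- **[DKLN]** L. Diening, K. Kim, H.-S. Lee, S. Nowak, *Gradient estimates for parabolic nonlinear nonlocal equations*, arXiv:2409.18059.
- **[DM]** F. Duzaar, G. Mingione, *Gradient estimates via non-linear potentials*, Amer. J. Math. 133 (2011).
- **[KM]** T. Kuusi, G. Mingione, *Universal potential estimates*, J. Funct. Anal. 262 (2012).
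- **[KW1]** M. Kassmann, M. Weidner, *The parabolic Harnack inequality for nonlocal equations*, Duke Math. J. 173 (2024); arXiv:2303.05975.
- **[KW2]** M. Kassmann, M. Weidner, *Upper heat kernel estimates for nonlocal operators via Aronson's method*, Calc. Var. Partial Differential Equations 62 (2023).
- **[LW]** N. Liao, M. Weidner, *Time-insensitive nonlocal parabolic Harnack estimates*, arXiv:2409.20097.
- **[LZ]** Y. Li, C. Zhang, *Gradient estimates for the fractional $p$-Laplacian in the superquadratic regime*, arXiv:2609.06924.
- **[NNSW]** Q.-H. Nguyen, S. Nowak, Y. Sire, M. Weidner, *Potential theory for nonlocal drift-diffusion equations*, Arch. Ration. Mech. Anal. 248 (2024).
- **[XZ]** Q. Xue, C. Zhang, *Gradient regularity and potential estimates for fractional drift–diffusion equations in the critical and subcritical ranges*, arXiv:2608.19571.
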